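# R-matrix presentations of quantum groups from arbitrary weight modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the RLL algebra of any nontrivial weight module with finite-dimensional weight spaces over any symmetrizable quantum Kac–Moody algebra. The ground field is arbitrary and $q$ is not a root of unity. In finite type we also treat roots of unity. As a consequence, every quantum affine algebra has an R-matrix presentation built from any of its nontrivial finite-dimensional modules.

## 1. Introduction

Let $R$ be the R-matrix of a module $V$ over a quantum group. Following [FRT], one forms the algebra $U_R$ generated by the entries of two triangular matrices $L^\pm$, subject to
$$RL_1^\pm L_2^\pm=L_2^\pm L_1^\pm R,\qquad RL_1^+L_2^-=L_2^-L_1^+R.\tag{1}$$
The problem is to determine $U_R$ and to recover the quantum group from it.

**Previous results.**

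- Gautam, Rupert and Wendlandt [GRW, Thm. 5.7] solved the problem over $\mathbb C[[\hbar]]$ when $\mathfrak g$ is simple and finite-dimensional and $\dim V<\infty$. There $U_R$ is the quantum double of $U_\hbar\mathfrak b$ tensored with two polynomial algebras. They point to rational forms, integral forms and general quantum affine algebras as further problems.
- Rupert and Wendlandt [RW] treated the rational form in finite type, for irreducible $V$, in characteristic zero, with $q$ not a root of unity. In [RW, §1.3] they leave reducible $V$ open and conjecture that the natural integral form of $U_R$ embeds in $U_R$.
- The affine version of (1) was introduced in [RS]. The complete isomorphism theorems I know concern vector representations of classical types [DF, HM, JLM, JZL]; see also [LP]. For Yangians the general case is due to Drinfeld [D, Thm. 6] and Wendlandt [W].

**New results.**

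1. Theorem A determines $U_R$ for every symmetrizable Kac–Moody type, over any field, for $q$ not a root of unity. The module need not be irreducible, semisimple, integrable or finite-dimensional. This contains the theorem of [RW] and settles their reducible case (Corollary 4).
2. Theorem A also covers finite type at roots of unity of odd order $\ell\ge5$, prime to $3$ in type $G_2$. There $U_R$ is built from the De Concini–Kac algebra.
3. Theorem B determines the algebra of [RS], with central charge, for every twisted or untwisted affine type and every nontrivial finite-dimensional type 1 module.
4. Theorem C extends the $\hbar$-adic theorem of [GRW], with the same conclusion, to Kac–Moody algebras with nonsingular Cartan matrix and to infinite-dimensional modules.
5. The conjecture of [RW] on integral forms is false (Corollary 5).

**Method.** The universal L-operators $\mathcal L^\pm$ come from [FRT, DF, GRW]. Extracting Chevalley generators from homogeneous components of (1) is the method of [RW]. The use of $S^2$ in Corollary 3 follows [D, W].

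The main new step concerns $Z=\mathcal L^{-1}L$. It satisfies $L_2^{-1}Z_1L_2=R^{-1}Z_1R$, and the two sides are triangular in opposite directions. This forces $Z$ to be central, without any deformation or semisimplicity argument.

## 2. Definitions and the main theorem

### 2.1. The quantum double

Fix a field $\Bbbk$, an abelian group $P$, a finite linearly independent family $(\alpha_i)_{i\in I}$ in $P$, and a symmetric bicharacter $\chi:P\times P\to\Bbbk^\times$. Put $Q=\bigoplus\mathbb Z\alpha_i$ and $Q_+=\sum\mathbb N\alpha_i$. Let $\nu$ be the character of $Q$ with $\nu(\alpha_i)=\chi(\alpha_i,\alpha_i)$.

We recall the standard construction [L, Chs. 1, 3], [H]. Let $\mathcal F$ be the free algebra on generators $\theta_i$ of degree $\alpha_i$. Give $\mathcal F\otimes\mathcal F$ the product
$$(a\otimes b)(c\otimes d)=\chi(|b|,|c|)^{-1}ac\otimes bd.$$
Let $x\mapsto\sum x'\otimes x''$ be the homomorphism sending $\theta_i$ to $\theta_i\otimes1+1\otimes\theta_i$. There is a symmetric form on $\mathcal F$ with
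$$(1,1)=1,\qquad(\theta_i,\theta_j)=\delta_{ij},\qquad(x,ab)=\sum(x',a)(x'',b).$$
Its radical $\mathcal I$ is a graded ideal and coideal.

Let $\mathcal J$ be either $\mathcal I$ or the Serre ideal, as specified in §2.2, and put $\mathbf f=\mathcal F/\mathcal J$. The double $U$ is generated by $E_i,F_i$, of degrees $\pm\alpha_i$, and commuting invertible elements $K_i,K_i'$ of degree $0$. Write $x^+$ and $x^-$ for the results of substituting $E_i$ and $F_i$ for $\theta_i$ in $x$. The relations are $x^\pm=0$ for $x\in\mathcal J$ and, for $u$ of degree $\gamma$,
$$K_iu=\chi(\alpha_i,\gamma)uK_i,\qquad K_i'u=\chi(\alpha_i,\gamma)^{-1}uK_i',\qquad[E_i,F_j]=\delta_{ij}(K_i-K_i').$$

One has $U\cong\mathbf f\otimes\mathbf f\otimes U^0$, where $U^0=\Bbbk[K_i^{\pm1},K_i'^{\pm1}]$. Define $K_\beta$ and $K'_\beta$ multiplicatively for $\beta\in Q$. They are grouplike, and
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad\Delta F_i=F_i\otimes K_i'+1\otimes F_i.\tag{2}$$
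By induction on the length of $x$,
$$\Delta(x^+)=\sum K_{|x'|}x''^+\otimes x'^+,\qquad\Delta(x^-)=\sum x'^-\otimes K'_{|x'|}x''^-.\tag{3}$$

### 2.2. The module and its R-matrix

Let $V=\bigoplus_{\mu\in P}V_\mu$ be a graded $U$-module with $\dim V_\mu<\infty$ and action $\pi$. Let $k_\lambda$ act on $V_\mu$ by $\chi(\lambda,\mu)$. Put $k_i=k_{\alpha_i}$, $e_i=\pi(E_i)$ and $f_i=\pi(F_i)$. We assume throughout that
$$\pi(K_i)=k_i,\qquad\pi(K_i')=k_i^{-1},\qquad k_i^2\ne1\quad(i\in I).$$
Then $e_i,f_i\ne0$. Hence $Q$ lies in the group $P_V$ generated by the weights of $V$. In particular, $k_\beta=1$ implies $\chi(\beta,Q)=1$.

We work in either of two cases.

**(I)** $\mathcal J=\mathcal I$, and every nonzero $\beta\in Q_+$ with $k_\beta^2=1$ satisfies $k_\beta=1$ and $\nu(\beta)\ne1$.

This condition is automatic in the *Kac–Moody case*. By this we mean that $(a_{ij})$ is a symmetrizable generalized Cartan matrix with positive integer symmetrizers $d_i$, that $q$ is not a root of unity, that $\chi(\alpha_i,\alpha_j)=q^{d_ia_{ij}}$, and that $\chi(Q,P)\subset q^{\mathbb Z}$. Then $U/(K_iK_i'-1)$ is the quantum group as defined in [L], with $E_i$ rescaled. The ideal $\mathcal I$ is the Serre ideal in finite type [J, 8.30] and whenever $q$ is transcendental over $\mathbb Q$ [L, 33.1.3].

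**(II)** $\Bbbk=\mathbb C$, $P$ is the weight lattice of a finite-dimensional simple Lie algebra, and $\chi=q^{(\,,\,)}$, with short roots of square length $2$. Here $q$ has odd order $\ell\ge5$, prime to $3$ in type $G_2$. The ideal $\mathcal J$ is the Serre ideal, and $V$ is a finite-dimensional type 1 module over Lusztig's divided power algebra.

In both cases,
$$k_\beta^2=1\ \Longrightarrow\ k_\beta=1\qquad(\beta\in\pm Q_+).\tag{4}$$

In case (II), and in the indecomposable Kac–Moody case, the assumption $k_i^2\ne1$ says only that the $e_i,f_i$ are not all zero. Indeed, if $e_i$ or $f_i$ is nonzero, then $k_j^2\neq1$ whenever $a_{ij}\ne0$, and so $e_j\ne0$.

In case (I), let $\Theta=\sum_{\beta\in Q_+}\Theta_\beta$, where $\Theta_\beta=\sum b^+\otimes b^{*-}$ runs over dual bases of $\mathbf f_\beta$. Put
$$\Theta^+=(\pi\otimes\mathrm{id})\Theta,\qquad\Theta^-=(\pi\otimes\mathrm{id})\Theta_{21},\qquad\Theta_V=(\pi\otimes\pi)\Theta.$$
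In case (II) these three are defined by specialization from generic $q$ (Lemma 1).

Let $\mathsf D$ act on $V_\lambda\otimes V_\mu$ by $\chi(\lambda,\mu)$. The R-matrix of $V$ is $R=\mathsf D\,\Theta_V$. Put $R^+=R$ and $R^-=R_{21}^{-1}$.

### 2.3. The algebra $U_R$

A *matrix over* an algebra $A$ is a formal sum $X=\sum X_\beta$ with
$$X_\beta\in\prod_\mu\big(\operatorname{Hom}(V_\mu,V_{\mu+\beta})\otimes A\big).$$
We call $X_\beta$ its component of degree $\beta$. Matrices on $V\otimes V$ similarly have bidegrees $(\beta_1,\beta_2)$. Maps defined on $A$ act on matrices entrywise. Subscripts $1,2$ refer to the two copies of $V$, and $[1],[2]$ to the two factors of $A\otimes A$.

The algebra $U_R$ is generated by the entries of $L^\pm=\sum_{\beta\in\pm Q_+}L^\pm_\beta$ and of inverses of $L_0^\pm$, subject to (1). Equivalently,
$$R^\epsilon L_1^\epsilon L_2^\eta=L_2^\eta L_1^\epsilon R^\epsilon\qquad(\epsilon,\eta\in\{+,-\}).\tag{5}$$

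Every factor in (5) is supported in the monoid generated by the $\epsilon(\alpha_i,-\alpha_i)$, $\epsilon(\alpha_i,0)$ and $\eta(0,\alpha_i)$. The function $2\epsilon\operatorname{ht}\beta_1+\eta\operatorname{ht}\beta_2$ is positive on these generators. So such matrices form a ring, and every entry of a product is a finite sum.

The algebra $U_R$ is $Q$-graded, with the entries of $L_\beta^\pm$ in degree $-\beta$. It is a bialgebra with $\Delta L^\pm=L^\pm_{[1]}L^\pm_{[2]}$ and $\varepsilon(L^\pm)=1$.

### 2.4. The answer

Let $G\subset\prod_\mu GL(V_\mu)$ be the closed subgroup scheme fixing every tensor $e_i\otimes f_i$ under conjugation. Since $e_i,f_i\ne0$, there are characters $\kappa_i$ of $G$ with
$$g^{-1}e_ig=\kappa_i(g)e_i,\qquad gf_ig^{-1}=\kappa_i(g)f_i.\tag{6}$$
Their common kernel is the group scheme $\operatorname{Aut}V$ of graded module automorphisms. Rescaling the weight spaces gives a central section of $(\kappa_i)$, so $G\cong\operatorname{Aut}V\times\mathbb G_m^I$. Each $k_\mu$ is a central point of $G$.

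Suppose $B$ is a commutative $U^0$-algebra with an action $\tau$ of $Q$ such that $\tau_\gamma K_i=\chi(\alpha_i,\gamma)K_i$ and $\tau_\gamma K_i'=\chi(\alpha_i,\gamma)^{-1}K_i'$. Then
$$U[B]:=U\otimes_{U^0}B\cong\mathbf f\otimes\mathbf f\otimes B$$
is an algebra, with $pu=u\,\tau_\gamma(p)$ for $p\in B$ and $u$ of degree $\gamma$. It is $U$ with its Cartan part replaced by $B$.

Take $B=\mathcal O(G\times G)$, with universal point $(g^+,g^-)$. Put
$$K_i'=\kappa_i(g^+),\qquad K_i=\kappa_i(g^-),\qquad\tau_\mu(g^\pm)=k_\mu^{\pm1}g^\pm\quad(\mu\in P).$$
Define $D=U[\mathcal O(G\times G)]$. Its cross relations read
$$g^\pm(1\otimes u)=(k_\gamma^{\pm1}\otimes u)\,g^\pm\qquad(\deg u=\gamma).\tag{7}$$
Because the $k_\gamma$ are central in $G$, formula (2) and $\Delta g^\pm=g^\pm_{[1]}g^\pm_{[2]}$ make $D$ a bialgebra. Extend $\pi$ to $D$ by letting $p\in\mathcal O(G\times G)$ act on $V_\mu$ by $p(k_\mu,k_\mu^{-1})$. Then $\pi(g^\pm)=\mathsf D^{\pm1}$. Set
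$$\mathcal L^+=g^+\Theta^+,\qquad\mathcal L^-=(\Theta^-)^{-1}g^-.$$

Finally, let $\mathcal S^\pm$ be the commutative algebra generated by the entries of
$$\mathcal Z^\pm=1+\sum_{0\ne\beta\in\pm Q_+,\ k_\beta=1}\mathcal Z^\pm_\beta,$$
subject to $[\mathcal Z^\pm,e_i]=[\mathcal Z^\pm,f_i]=0$. These relations are linear, so $\mathcal S^\pm$ is a polynomial algebra.

> **Theorem A.** In cases (I) and (II), the assignment $L^\pm\mapsto\mathcal L^\pm\mathcal Z^\pm$ defines an algebra isomorphism
> $$\Phi:U_R\xrightarrow{\ \sim\ }D\otimes\mathcal S^+\otimes\mathcal S^-.$$
> The bialgebra $U_R$ is a Hopf algebra, and $\Phi^{-1}$ identifies $D$ with a Hopf subalgebra. In case (I),
> $$\Delta\mathcal Z^\pm=(g^\pm_{[2]})^{-1}\mathcal Z^\pm_{[1]}\,g^\pm_{[2]}\,\mathcal Z^\pm_{[2]}.$$

## 3. The universal L-operators

**Lemma 1.** The following hold in both cases.

(a) We have $\Theta^+=1+\sum e_i\otimes F_i+\cdots$ and $\Theta^-=1+\sum f_i\otimes E_i+\cdots$. The entries of $\Theta^\pm_\beta$ have degree $-\beta$, and $\pi(\Theta^+)=\Theta_V=\pi(\Theta^-)_{21}$. Each component of $\Theta_V$ is a finite sum of terms $x\otimes y$, with $x$ a polynomial in the $e_i$ and $y$ a polynomial in the $f_i$.

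(b) We have
$$\begin{aligned}
\Theta^+(e_i\otimes K_i+1\otimes E_i)&=(e_i\otimes K_i'+1\otimes E_i)\Theta^+,\\
\Theta^+(f_i\otimes1+k_i^{-1}\otimes F_i)&=(f_i\otimes1+k_i\otimes F_i)\Theta^+,\\
\Theta^-(e_i\otimes1+k_i\otimes E_i)&=(e_i\otimes1+k_i^{-1}\otimes E_i)\Theta^-,\\
\Theta^-(f_i\otimes K_i'+1\otimes F_i)&=(f_i\otimes K_i+1\otimes F_i)\Theta^-.
\end{aligned}$$

(c) We have
$$\Delta\Theta^+=\sum_{\beta\in Q_+}(\Theta^+_\beta)_{[1]}(K'_\beta)_{[2]}\Theta^+_{[2]},\qquad\Delta\Theta^-=\sum_{\beta\in Q_+}(\Theta^-_{-\beta})_{[2]}(K_\beta)_{[1]}\Theta^-_{[1]}.$$

*Proof. Case (I).* Part (a) is clear. The rest is the standard computation of [L, Ch. 4], which we repeat to fix conventions. Let ${}_ir$ and $r_i$ be adjoint to left and right multiplication by $\theta_i$. On words $x$ one checks
$$[x^+,F_i]=K_i({}_irx)^+-(r_ix)^+K_i',\qquad[E_i,x^-]=(r_ix)^-K_i-K_i'({}_irx)^-.$$
Summing over dual bases gives
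$$\begin{aligned}
\Theta(F_i\otimes1+K_i'\otimes F_i)&=(F_i\otimes1+K_i\otimes F_i)\Theta,\\
\Theta(E_i\otimes K_i+1\otimes E_i)&=(E_i\otimes K_i'+1\otimes E_i)\Theta.
\end{aligned}$$
Evaluating either leg on $V$ gives (b). In the same way, (3) gives
$$(\mathrm{id}\otimes\Delta)\Theta=\sum_\beta(\Theta_\beta)_{12}(K'_\beta)_3\Theta_{13},\qquad(\Delta\otimes\mathrm{id})\Theta=\sum_\beta(\Theta_\beta)_{23}(K_\beta)_1\Theta_{13}.$$
Evaluating the first leg of the first identity and the third leg of the second gives (c).

*Case (II).* Let $\mathcal A$ be the localization of $\mathbb C[v]$ at $v=q$. Over $\mathbb C(v)$, let $E^{\mathbf n}$ and $F^{\mathbf n}$ be the PBW monomials in the root vectors, and put $[\mathbf n]!=\prod_\alpha[n_\alpha]_{v_\alpha}!$. We use three known facts, together with their analogues for $F$.

- $\Theta=\sum_{\mathbf n}u_{\mathbf n}([\mathbf n]!)^{-1}E^{\mathbf n}\otimes F^{\mathbf n}$, with $u_{\mathbf n}\in\mathcal A^\times$ [J, 8.29–8.30], [CP, §8.3].
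- $E^{\mathbf n}/[\mathbf n]!$ lies in Lusztig's $\mathcal A$-form [L2, Thm. 6.7].
- The $E^{\mathbf n}$ form a basis of the $\mathcal A$-algebra generated by the $E_i$, and the specialization of this algebra at $q$ is presented by the Serre relations [DK, §1], [AS, Thm. 2.6]. See also [LTV, §2].

So either leg of $\Theta_\beta$ may be placed in Lusztig's form, with the other in the De Concini–Kac form. In each identity above, set $K_i'=K_i^{-1}$ in the leg to be evaluated and place that leg in Lusztig's form. All these forms are flat over $\mathcal A$, so the identities hold over $\mathcal A$. Specializing and evaluating on $V$ defines $\Theta^\pm$ and $\Theta_V$, and proves (b) and (c).

For the last assertion of (a), consider the term of $\Theta_V$ indexed by $\mathbf n$. If some $n_\alpha\ge\ell$, it vanishes, because $F^{\mathbf n}$ is $[\mathbf n]!$ times an element of Lusztig's form. Otherwise $[\mathbf n]!$ is a unit, and the term has the stated form. ∎

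For $a\in D$, put $\sigma(a)=(\pi\otimes\mathrm{id})\Delta(a)$ and $\sigma'(a)=(\pi\otimes\mathrm{id})\Delta^{\mathrm{op}}(a)$.

**Proposition 2.** We have $\pi(\mathcal L^\epsilon)=R^\epsilon$ and
$$\sigma(\mathcal L^\epsilon)=R^\epsilon\mathcal L_1^\epsilon,\qquad\sigma'(\mathcal L^\epsilon)=\mathcal L^\epsilon_1R^\epsilon.\tag{8}$$
The matrices $\mathcal L^\pm$ satisfy (5). In case (I), $\Delta\mathcal L^\pm=\mathcal L^\pm_{[1]}\mathcal L^\pm_{[2]}$.

*Proof.* The first claim follows from Lemma 1(a). By Lemma 1(c), the formula $\Delta\mathcal L^\pm=\mathcal L^\pm_{[1]}\mathcal L^\pm_{[2]}$ follows from
$$\begin{aligned}
(g^+_{[2]})^{-1}(\Theta^+_\beta)_{[1]}\,g^+_{[2]}&=(\Theta^+_\beta)_{[1]}(K'_\beta)_{[2]},\\
g^-_{[1]}(\Theta^-_{-\beta})_{[2]}(g^-_{[1]})^{-1}&=(\Theta^-_{-\beta})_{[2]}(K_\beta)_{[1]}.
\end{aligned}$$
In case (I) these hold by (6).

In both cases they hold after applying $\pi$ to either factor of $D\otimes D$. If $\pi$ is applied to the factor containing $\Theta^\pm$, use Lemma 1(a) and (6). If it is applied to the other factor, then $g^\pm$ becomes $\mathsf D^{\pm1}$ and only homogeneity is needed. This proves (8).

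Next we show that
$$\sigma(a)\mathcal L^\eta=\mathcal L^\eta\sigma'(a)\qquad(a\in D).\tag{9}$$
It suffices to check generators. For $a=E_i$ or $F_i$, relations (6) and (7) turn Lemma 1(b) into
$$\Theta^+\sigma'(a)=(g^+)^{-1}\sigma(a)g^+\Theta^+,\qquad\Theta^-\sigma(a)=g^-\sigma'(a)(g^-)^{-1}\Theta^-.$$
This is (9).

For $p\in\mathcal O(G\times G)$, both $\sigma(p)$ and $\sigma'(p)$ act on $V_\mu$ by $\tau_\mu(p)$. An entry $u$ of $\mathcal L^\eta_\beta$ has degree $-\beta$, so $\tau_{\mu+\beta}(p)u=u\tau_\mu(p)$. This is again (9).

Taking for $a$ the entries of $\mathcal L^\epsilon$ in (9) and using (8) gives (5). ∎

## 4. Proof of Theorem A

By Lemma 1(a), both $\mathcal Z^\pm_1$ and $\mathcal Z^\pm_2$ commute with $R^+$ and $R^-$. Their entries are central. Hence $\Phi$ is well defined by Proposition 2.

The homomorphism $\phi:U_R\to D$, $L^\pm\mapsto\mathcal L^\pm$, is also well defined. Let $U_R$ act on $V$ through $\phi$, and define $\sigma,\sigma'$ on $U_R$ as before. Then $\sigma(L^\epsilon)=R^\epsilon L_1^\epsilon$ and $\sigma'(L^\epsilon)=L_1^\epsilon R^\epsilon$. So (5) says that
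$$\sigma(a)L^\eta=L^\eta\sigma'(a)\tag{10}$$
for the entries $a$ of $L^\pm$. Condition (10) is preserved by sums, products and inversion of matrices. It therefore holds for all $a\in U_R$.

**Step 1: the Cartan part.** Write $g^\pm=L_0^\pm$. The component of (5) of bidegree $(0,\beta)$ is
$$\mathsf D^\epsilon g_1^\epsilon(L^\eta_\beta)_2=(L^\eta_\beta)_2\,g_1^\epsilon\mathsf D^\epsilon.$$
Since $\mathsf D(L^\eta_\beta)_2=(k_\beta)_1(L_\beta^\eta)_2\mathsf D$, relation (7) holds when $u$ is an entry of $L^\eta_\beta$. Hence it holds for all homogeneous $u\in U_R$. In particular, the entries of $g^\pm$ and of their inverses commute.

The component of bidegree $\epsilon(\alpha_i,-\alpha_i)$ of (5), with $\eta=\epsilon$, now says that $g^\epsilon$ fixes $e_i\otimes f_i$. We obtain a homomorphism $\mathcal O(G\times G)\to U_R$, and hence elements $K_i,K_i'\in U_R$.

Inverting (5) shows that $S(L^\pm)=(L^\pm)^{-1}$ and $S((g^\pm)^{-1})=g^\pm$ define an anti-endomorphism of $U_R$. It satisfies the antipode axioms on generators, so $U_R$ is a Hopf algebra.

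**Step 2: Chevalley generators.** Write $g=g^+$ and $L^+=gN$. The component of bidegree $(\beta,0)$ of the $(+,+)$ relation is
$$\sum_{\gamma\in Q_+}\mathsf D\,\Theta_{V,\gamma}(L^+_{\beta-\gamma})_1(L^+_\gamma)_2=\sum_{\gamma\in Q_+}(L^+_\gamma)_2(L^+_{\beta-\gamma})_1\mathsf D\,\Theta_{V,\gamma}.\tag{11}$$
By (7), the terms with $\gamma=0$ are $\mathsf Dg_1g_2(N_\beta\otimes k_\beta)$ on the left and $\mathsf Dg_1g_2(N_\beta\otimes k_\beta^{-1})$ on the right.

For $\beta=\alpha_i$, the only other terms have $\gamma=\alpha_i$. By Step 1 they are $\mathsf Dg_1g_2(e_i\otimes f_iN_{\alpha_i})$ and $\mathsf Dg_1g_2(e_i\otimes N_{\alpha_i}f_i)$. Thus
$$N_{\alpha_i}\otimes(k_i-k_i^{-1})=e_i\otimes[N_{\alpha_i},f_i].$$
Since $k_i\ne k_i^{-1}$, we get $N_{\alpha_i}=e_i\otimes F_i$ for a unique $F_i\in U_R$.

The matrix $M=(L^-)^{-1}$ satisfies $R_{21}M_1M_2=M_2M_1R_{21}$. This is the same relation with $(e_i,f_i,\alpha_i)$ replaced by $(f_i,e_i,-\alpha_i)$. So $N'=g^-M$ has $N'_{-\alpha_i}=f_i\otimes E_i$ for a unique $E_i\in U_R$.

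By Lemma 1(a), $\phi$ sends $g^\pm,E_i,F_i$ to the elements of $D$ with the same names. The identities
$$\Delta N=g_{[2]}^{-1}N_{[1]}g_{[2]}N_{[2]},\qquad\Delta N'=g^-_{[1]}N'_{[2]}(g^-_{[1]})^{-1}N'_{[1]}$$
show that (2) holds in $U_R$. Hence so does (3).

**Step 3: the commutator.** Take $a=E_i$ and $\eta=+$ in (10), and multiply on the left by $g^{-1}$:
$$(e_i\otimes K_i'+1\otimes E_i)N=N(e_i\otimes K_i+1\otimes E_i).$$
The component of degree $\alpha_j$ gives $[E_i,F_j]=\delta_{ij}(K_i-K_i')$.

**Step 4: the relations $\mathcal J$.** Let $x\in\mathcal J$ be homogeneous of degree $\beta$. In case (I), assume by induction that the relations of smaller height hold in $U_R$. In case (II), let $x$ be a Serre element, which is primitive in $\mathcal F$. In either case (3) gives
$$\Delta x^+=x^+\otimes1+K_\beta\otimes x^+,\qquad\Delta x^-=x^-\otimes K'_\beta+1\otimes x^-.\tag{12}$$
Both elements act by zero on $V$. So the degree zero component of (10) gives
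$$(k_\beta\otimes x^+)g^-=g^-(1\otimes x^+),\qquad(1\otimes x^-)g^+=g^+(k_\beta^{-1}\otimes x^-).$$
Comparing with (7), we find $(k_\beta-k_\beta^{-1})\otimes x^\pm=0$. Suppose that $x^\pm\ne0$. Then $k_\beta=1$ by (4), and so $\chi(\beta,Q)=1$.

In case (I), (12) gives $S^2(x^\pm)=\chi(\beta,\beta)^{\mp1}x^\pm=x^\pm$. But $S^2$ is multiplicative, so (2) gives $S^2(x^\pm)=\nu(\beta)^{\mp1}x^\pm$. This contradicts $\nu(\beta)\ne1$. (This is a Hopf-algebraic form of the Gabber–Kac Casimir argument.)

In case (II), $\beta=(1-a_{ij})\alpha_i+\alpha_j$, and $\ell$ must divide $(\beta,\alpha_i)=d_i(2-a_{ij})$. Since $\ell$ is prime to $d_i$, this forces $\ell=5$ and $a_{ij}=-3$. But then $(\beta,\alpha_j)=-6$ is not divisible by $\ell$, a contradiction.

So $x^\pm=0$. Steps 1–4 give a graded bialgebra map $\iota:D\to U_R$ with $\phi\iota=\mathrm{id}$. Its image is stable under $S$. We identify $D$ with this Hopf subalgebra.

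**Step 5: the central factor.** Fix $\epsilon$ and put $Z=Z^\epsilon=(\mathcal L^\epsilon)^{-1}L^\epsilon$. It is supported in $\epsilon Q_+$, it has $Z_0=1$, and the entries of $Z_\beta$ have degree $-\beta$.

Apply (10) to the entries of $\mathcal L^\epsilon$. By (8),
$$R^\epsilon\mathcal L_1^\epsilon L_2^\eta=L_2^\eta\mathcal L_1^\epsilon R^\epsilon.$$
Substituting $L_1^\epsilon=\mathcal L^\epsilon_1Z_1$ in (5) and using this identity gives
$$(L_2^\eta)^{-1}Z_1L_2^\eta=(R^\epsilon)^{-1}Z_1R^\epsilon.\tag{13}$$

Take $\eta=\epsilon$. The second degrees on the left lie in $\epsilon Q_+$, and those on the right lie in $-\epsilon Q_+$. So each side equals its part of second degree zero. By (7), these parts are
$$(g_2^\epsilon)^{-1}Z_1g_2^\epsilon=\sum_\beta Z_\beta\otimes k_\beta^{\epsilon},\qquad\mathsf D^{-\epsilon}Z_1\mathsf D^\epsilon=\sum_\beta Z_\beta\otimes k_\beta^{-\epsilon}.$$
By (4), $Z_\beta=0$ unless $k_\beta=1$. Hence the right side of (13) equals $Z_1$. Now (13), for both signs $\eta$, says that the entries of $Z$ are central in $U_R$.

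Both $\mathcal L^\epsilon$ and $\mathcal L^\epsilon Z$ satisfy the $(\epsilon,\epsilon)$ relation, so $Z_1Z_2$ commutes with $R^\epsilon$. Since $Z_1$ does, so does $Z_2$. Both also commute with $\mathsf D$. Hence they commute with $\Theta_V$ if $\epsilon=+$, and with $(\Theta_V)_{21}$ if $\epsilon=-$. Taking the terms of degree $\pm\alpha_i$ in the leg not containing $Z$ gives $[Z,e_i]=[Z,f_i]=0$.

**Step 6: the inverse.** By Step 5, $\iota$ and $\mathcal Z^\pm\mapsto Z^\pm$ define a homomorphism
$$\Psi:D\otimes\mathcal S^+\otimes\mathcal S^-\to U_R.$$
Clearly $\Psi\Phi(L^\pm)=L^\pm$. Since $k_i\ne1$, the matrices $\mathcal Z^\pm$ have no components of degree $\pm\alpha_i$. So $\Phi\Psi$ fixes $g^\pm$, $E_i$ and $F_i$. It therefore fixes $\mathcal L^\pm$, and then also $\mathcal Z^\pm$. Thus $\Psi=\Phi^{-1}$.

In case (I), Proposition 2 gives, with signs omitted,
$$\Delta Z=\mathcal L_{[2]}^{-1}Z_{[1]}\mathcal L_{[2]}Z_{[2]}.$$
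The matrices $Z_{[1]}$ and $g_{[2]}^{-1}Z_{[1]}g_{[2]}$ commute with all $e_i,f_i$, by (6). Their entries are central, by (7) and because $\chi(\beta,Q)=1$ whenever $Z_\beta\ne0$. So they commute with $\Theta^\pm_{[2]}$, and the stated coproduct follows. ∎

## 5. Consequences

For a matrix $X$ with degrees in $Q$, put $X^\nu=\sum\nu(\beta)X_\beta$. Let $t$ denote transposition in a weight basis, and let $1_\mu$ be the projection onto $V_\mu$.

Let $U_V=U[\Bbbk P_V]$ be the usual quantum group with Cartan elements $K_\mu$, $\mu\in P_V$. In it, $K_i=K_i'^{-1}=K_{\alpha_i}$ and $\tau_\gamma K_\mu=\chi(\mu,\gamma)K_\mu$.

**Corollary 3.** In case (I), $D$ is the quotient of $U_R$ by the relations
$$\big((L^\pm)^{-1}\big)^t\,\big((L^\pm)^\nu\big)^t=1.\tag{14}$$
The quantum group $U_V$ is the further quotient by the relations saying that
$$L_0^\pm=\sum_\mu1_\mu\otimes K_\mu^{\pm1}\quad\text{for a homomorphism }\mu\mapsto K_\mu\text{ defined on }P_V.\tag{15}$$

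*Proof.* We omit signs. Applying $S$ to $S(L)L=1=LS(L)$ shows that $S^2(L)^t$ is the inverse of $(L^{-1})^t$. So (14) is equivalent to $S^2(L)=L^\nu$.

By (2), $S^2$ acts on the degree $\gamma$ part of $D$ by $\nu(\gamma)^{-1}$. Hence $S^2(\mathcal L)=\mathcal L^\nu$. By Theorem A, the entries of $g$, $g^{-1}$ and $Z$ generate a commutative Hopf subalgebra, so $S^2(Z)=Z$.

Thus (14) reads $\mathcal L^\nu Z=\mathcal L^\nu Z^\nu$, that is, $(\nu(\beta)-1)Z_\beta=0$ for all $\beta$. By hypothesis (I), this means $Z=1$.

Relations (15) define a closed subgroup $\operatorname{Spec}\Bbbk P_V$ of $G\times G$ containing every $(k_\gamma,k_\gamma^{-1})$. Its ideal is therefore $\tau$-stable, and the quotient of $D$ is $U[\Bbbk P_V]$. ∎

**Corollary 4.** In the Kac–Moody case, suppose the Cartan matrix is nonsingular, for example of finite type. Let $V=\bigoplus_\lambda V(\lambda)\otimes M_\lambda$, where the $V(\lambda)$ are distinct simple highest weight modules. Then
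$$U_R\cong U\otimes\bigotimes_\lambda\mathcal O\big(GL(M_\lambda)\times GL(M_\lambda)\big)$$
as coalgebras, and both factors are subalgebras. The universal matrices $a_\lambda^\pm$ satisfy $a^\pm_\lambda u=\chi(\lambda,\gamma)^{\pm1}u\,a_\lambda^\pm$ for $u\in U$ of degree $\gamma$.

*Proof.* If $\beta\in Q$ and $k_\beta=1$, then $\chi(\beta,Q)=1$, so $\beta=0$. Hence $\mathcal S^\pm=\Bbbk$. Moreover $G=\mathbb G_m^I\times\prod GL(M_\lambda)$, where $((\kappa_i),(a_\lambda))$ acts on $V(\lambda)_{\lambda-\sum n_i\alpha_i}\otimes M_\lambda$ by $\prod\kappa_i^{n_i}\,a_\lambda$. Apply Theorem A. ∎

Now take finite type and $V=V(\lambda)$, and impose $L_0^+L_0^-=1$. The result is $U_q(\mathfrak g)$ with one extra invertible Cartan generator, which is the theorem of [RW]. Their normalization of $R$ over $\mathbb Q(q)$ corresponds to taking $P=Q\oplus\mathbb Z\lambda$ with $\chi(\lambda,\lambda)=1$.

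In [RW, §1.3], the same relations are imposed over $\mathbb Q[q^{\pm1}]$ using the canonical basis of $V$. The resulting algebra is conjectured there to embed in its rational form.

**Corollary 5.** This conjecture fails whenever $\dim V>\operatorname{rank}\mathfrak g+1$.

*Proof.* Here $G$ is a diagonal torus of dimension $\operatorname{rank}\mathfrak g+1$, defined over $\mathbb Q$. So some polynomial $p$ with rational coefficients vanishes on $G$ but not at some invertible rational diagonal matrix $h$.

Over $\mathbb Q(q)$ we have $p(L_0^+)=0$. At $q=1$ we have $R=1$, so $q\mapsto1$, $L^\pm\mapsto h^{\pm1}$ is a character of the integral form. It does not vanish on $p(L_0^+)$. ∎

## 6. Quantum affine algebras

Consider the Kac–Moody case for any affine Cartan matrix, with null root $\delta=\sum a_i\alpha_i$. Label by $0$ a node with $a_0=1$. Let $\bar P\subset\bigoplus_{i\ne0}\mathbb Q\alpha_i$ be the lattice of integral level zero weights. Take $P=\bar P\oplus\mathbb Z\delta$ and $\chi=q^{(\,,\,)}$, assuming that $\Bbbk$ contains the necessary root of $q$.

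Let $W$ be any finite-dimensional type 1 module over the quantum affine algebra without derivation. Assume that the $E_i,F_i$ do not all act by zero. The module $W$ is graded by $\bar P$. Let $\mathcal E$ be its endomorphism algebra, and let $G_W\subset\prod GL(W_\mu)$ be defined like $G$.

Put $V=W[z^{\pm1}]$, where $z$ has degree $\delta$ and the actions of $E_0,F_0$ are multiplied by $z,z^{-1}$. On $V\otimes V=(W\otimes W)[z^{\pm1},w^{\pm1}]$, the matrix $R$ is a power series $R(z/w)$. This series is the evaluation of the universal R-matrix on $W\otimes W$.

Following [RS], let $X(W)$ be generated by a central invertible element $C$ and the coefficients of series
$$L^\pm(z)\in\operatorname{End}W\otimes X(W)[[z^{\pm1}]].$$
Only the constant terms are required to be triangular: their degrees lie in $\pm\sum_{i\ne0}\mathbb N\alpha_i$. We invert their degree zero parts $\bar g^\pm$. The relations are
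$$\begin{aligned}
R(z/w)L_1^\pm(z)L_2^\pm(w)&=L_2^\pm(w)L_1^\pm(z)R(z/w),\\
R(C^{-1}z/w)L_1^+(z)L_2^-(w)&=L_2^-(w)L_1^+(z)R(Cz/w).
\end{aligned}$$
At $C=1$, multiplying $R(x)$ by an invertible scalar series does not change these relations.

> **Theorem B.** There is an algebra isomorphism
> $$X(W)\cong U\big[\mathcal O(G_W\times G_W)[C^{\pm1}]\big]\otimes\operatorname{Sym}\Big(\bigoplus_{n\ne0}\mathcal E^*\Big).$$
> Here $K_i=C^{\delta_{i0}}\kappa_i(\bar g^-)$, $K_i'=C^{-\delta_{i0}}\kappa_i(\bar g^+)$, $\tau_\gamma\bar g^\pm=k_\gamma^{\pm1}\bar g^\pm$ and $\tau_\gamma C=C$.
>
> The quantum affine algebra $U_V$, with $K_\delta=C$, is the quotient of $X(W)$ by the relations (15) for $\bar g^\pm$ and the weights of $W$, together with
> $$\big(L^\pm(z)^{-1}\big)^t\,\big(k_{2\rho}\,L^\pm(\nu(\delta)z)\,k_{2\rho}^{-1}\big)^t=1.\tag{16}$$
> Here $2\rho$ is the sum of the positive roots of the finite root system on $I\setminus\{0\}$, and $\nu(\delta)=q^{\sum a_i(\alpha_i,\alpha_i)}$.

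*Proof.* Let $C^d$ act on $Wz^n$ by $C^n$. Define matrices on $V$ by
$$L^+=C^dL^+(z),\qquad L^-=L^-(z)C^{-d}.$$
We have $C^{-d_1}R(z/w)C^{d_1}=R(C^{-1}z/w)$ and $C^{-d_2}R(z/w)C^{d_2}=R(Cz/w)$. So the relations of $X(W)$ are exactly (1).

We first show that $L^\pm$ is automatically supported in $\pm Q_+$. Choose an additive height function $P\to\mathbb Q$ equal to $1$ on $\alpha_i$ for $i\ne0$. Take the height of $\delta$ so large that $\alpha_0$, and every nonzero degree that can occur in $L^+$, has positive height. Only finitely many of these degrees lie below a given height. The derivations of (7) for the entries of $L^+$, and of (11), remain valid.

Suppose that $\beta\notin Q_+$ has minimal height subject to $L^+_\beta\ne0$. The terms of (11) with $\gamma\ne0$ vanish, because $\beta-\gamma\notin Q_+$ has smaller height. The terms with $\gamma=0$ then give $k_\beta^2=1$. Hence $(\beta,\alpha_i)=0$ for all $i$, so $\beta\in\mathbb N\delta\subset Q_+$. This is a contradiction. The same argument applies to $(L^-)^{-1}$, as in Step 2.

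A matrix on $V$ is a series in $z$ exactly when it commutes with the shift $z$. Therefore
$$X(W)=U_R[C^{\pm1}]\big/\big(z^{-1}L^\pm z=C^{\pm1}L^\pm\big).$$
Apply Theorem A. Since $z$ commutes with $\Theta^\pm$, these relations are equivalent to
$$z^{-1}g^\pm z=C^{\pm1}g^\pm,\qquad z^{-1}\mathcal Z^\pm z=\mathcal Z^\pm.$$
The first pair says that $g^\pm=C^{\pm d}\bar g^\pm$ with $\bar g^\pm$ points of $G_W$. It generates a $\tau$-stable ideal, because each $k_\gamma$ commutes with $z$.

For $\beta\in Q$, we have $k_\beta=1$ exactly when $\beta\in\mathbb Z\delta$. So the second pair makes $\mathcal Z^\pm$ the universal point of $1+z^{\pm1}\mathcal E[[z^{\pm1}]]$. This proves the isomorphism.

Finally, $\nu(\alpha_i)=q^{(2\rho,\alpha_i)}$ for $i\neq0$, and the factors $C^{\pm d}$ cancel in (14). So (14) becomes (16), and Corollary 3 gives the last assertion. ∎

## 7. The formal version

Let $\mathfrak g$ be the complex Kac–Moody algebra of an indecomposable, symmetrizable, nonsingular generalized Cartan matrix. It is simple [K, Prop. 1.7].

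By [EK, §3], the restricted double $D(U_\hbar\mathfrak b)$ is a topologically free quantization of the quasitriangular Lie bialgebra $D(\mathfrak b)=\mathfrak b^+\oplus\mathfrak b^-$. Its canonical element is $\mathcal R=1+\hbar r^D+O(\hbar^2)$, degree by degree, where $r^D$ is the classical canonical element.

Let $\mathcal V=\bigoplus_j\mathcal V_j\otimes M_j$ be a $U_\hbar\mathfrak g$-module with weights in $\mathfrak h^*$ and weight spaces free of finite rank. Assume that the $\mathfrak g$-modules $\mathcal V_j/\hbar\mathcal V_j$ are simple, pairwise non-isomorphic and not all trivial. Put
$$\mathfrak c=\operatorname{End}_{\mathfrak g}(\mathcal V/\hbar\mathcal V)=\prod_j\operatorname{End}M_j,\qquad\mathfrak z=\bigoplus_j(\operatorname{End}M_j)^*,$$
and let $\mathfrak Z$ be the canonical element. Let $S_\hbar=\operatorname{Sym}(\mathfrak z)[[\hbar]]$, with the matrix coproduct on $1+\hbar\mathfrak Z$.

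As in [GRW], let $U_R^\hbar$ be topologically generated by the entries of matrices $T^\pm$ supported in $\pm Q_+$. Its relations are obtained by putting $L^\pm=1+\hbar T^\pm$ in (1) and dividing by $\hbar^2$.

> **Theorem C.** There is an isomorphism of topological Hopf algebras
> $$U_R^\hbar\cong D(U_\hbar\mathfrak b)\,\widehat\otimes\,S_\hbar\,\widehat\otimes\,S_\hbar.$$

For finite type and $\mathcal V$ of finite rank, this is the main theorem of [GRW].

*Proof.* We use the deformation argument of [GRW]; only the classical step is different. Let $\omega$ be the Chevalley involution, and let $\mathfrak Z^\pm$ be the two copies of $\mathfrak Z$. Set
$$\Upsilon(L^+)=(\pi\otimes\omega)(\mathcal R)(1+\hbar\mathfrak Z^+),\qquad\Upsilon(L^-)=(\pi\otimes\omega)(\mathcal R_{21}^{-1})(1+\hbar\mathfrak Z^-).$$
Since $\mathcal R$ is a quasitriangular structure and $\mathfrak c$ commutes with the action, these matrices satisfy (1) and have the matrix coproduct. So $\Upsilon$ is a homomorphism. Its source is complete and separated, and its target is topologically free. It therefore suffices to prove bijectivity modulo $\hbar$.

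Modulo $\hbar$, the map $\Upsilon$ is induced by a Lie algebra map $\upsilon:\mathfrak l\to D(\mathfrak b)\oplus\mathfrak z\oplus\mathfrak z$. Here $\mathfrak l$ is generated by the entries of $T^\pm$, with relations
$$[T_2^\eta,T_1^\epsilon]=[r,T_1^\epsilon+T_2^\eta],\qquad r=(\pi\otimes\pi)r^D,$$
for the three pairs of signs in (1). These relations show that the entries span $\mathfrak l$. So a functional $\xi\in\mathfrak l^*$ is determined by the pair $(\xi(T^+),\xi(T^-))$.

Let $\mathfrak m^\pm=\mathfrak c\oplus\prod_{\beta\in\pm Q_+}\pi(\mathfrak g_\beta)$, where $\mathfrak g_0=\mathfrak h$. Since $\mathfrak g$ is simple, $\pi$ is faithful and this sum is direct. Hence $\upsilon^*$ maps the dual of the target bijectively onto the pairs in $\mathfrak m^+\times\mathfrak m^-$. It remains to show that $\xi(T^\pm)\in\mathfrak m^\pm$ for every $\xi\in\mathfrak l^*$.

Add the $(\pm,\pm)$ relation to its flip. With $\Omega=r+r_{21}$ and $y=\xi(T^\pm_\beta)$, we get
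$$[\Omega,\,y\otimes1+1\otimes y]=0.$$
If $\beta\ne0$, the component of bidegree $(\beta,0)$ is
$$y\otimes\pi(h_\beta)+\sum_a\pi(x_a)\otimes[\pi(x^a),y]=0.$$
Here $h_\beta\in\mathfrak h$ is dual to $\beta$, and $x_a,x^a$ are dual bases of $\mathfrak g_{\beta},\mathfrak g_{-\beta}$. Since $\pi(h_\beta)\ne0$, we get $y\in\pi(\mathfrak g_\beta)$.

If $\beta=0$, write $e_i,f_i$ for the actions of the classical Chevalley generators. The component of bidegree $(\alpha_i,-\alpha_i)$ gives $[y,e_i]=c_ie_i$ and $[y,f_i]=-c_if_i$ for some scalars $c_i$. Choose $h\in\mathfrak h$ with $\alpha_i(h)=c_i$ for all $i$. Then $y-\pi(h)\in\mathfrak c$. ∎

## References

- [AS] N. Andruskiewitsch, H.-J. Schneider, On the classification of finite-dimensional pointed Hopf algebras, *Ann. of Math.* 171 (2010).
- [CP] V. Chari, A. Pressley, *A Guide to Quantum Groups*, Cambridge, 1994.
- [D] V. Drinfeld, Hopf algebras and the quantum Yang–Baxter equation, *Soviet Math. Dokl.* 32 (1985).
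- [DF] J. Ding, I. Frenkel, Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$, *Comm. Math. Phys.* 156 (1993).
- [DK] C. De Concini, V. Kac, Representations of quantum groups at roots of 1, *Progr. Math.* 92 (1990).
- [EK] P. Etingof, D. Kazhdan, Quantization of Lie bialgebras, part VI, arXiv:math/0004042.
- [FRT] L. Faddeev, N. Reshetikhin, L. Takhtajan, Quantization of Lie groups and Lie algebras, *Leningrad Math. J.* 1 (1990).
- [GRW] S. Gautam, M. Rupert, C. Wendlandt, The R-matrix formalism for quantized enveloping algebras, *Ann. Inst. Fourier*, doi:10.5802/aif.3688; arXiv:2210.06770.
- [H] I. Heckenberger, Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type, *J. Algebra* 323 (2010).
- [HM] N. Hayaishi, K. Miki, L operators and Drinfeld's generators, *J. Math. Phys.* 39 (1998).
- [J] J. C. Jantzen, *Lectures on Quantum Groups*, AMS, 1996.
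- [JLM] N. Jing, M. Liu, A. Molev, Isomorphism between the R-matrix and Drinfeld presentations of quantum affine algebra: type C, arXiv:1903.00204; types B and D, arXiv:1911.03496.
- [JZL] N. Jing, X. Zhang, M. Liu, R-matrix presentation of quantum affine algebra in type $A^{(2)}_{2n-1}$, arXiv:2202.03403.
- [K] V. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge, 1990.
- [L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [L2] G. Lusztig, Quantum groups at roots of 1, *Geom. Dedicata* 35 (1990).
- [LP] A. Liashyk, S. Pakuliak, On the R-matrix realization of quantum loop algebras, *SciPost Phys.* 12 (2022), 146.
- [LTV] I. Losev, A. Tsymbaliuk, T. Vu, On De Concini–Kac forms of quantum groups, arXiv:2601.06696.
- [RS] N. Reshetikhin, M. Semenov-Tian-Shansky, Central extensions of quantum current groups, *Lett. Math. Phys.* 19 (1990).
- [RW] M. Rupert, C. Wendlandt, The R-matrix presentation for the rational form of a quantized enveloping algebra, arXiv:2306.09971.
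- [W] C. Wendlandt, The R-matrix presentation for the Yangian of a simple Lie algebra, *Comm. Math. Phys.* 363 (2018).
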